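\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{discussion}[theorem]{Discussion}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Ext}{Ext}

\begin{document}

\title[The FFRT criterion for $f+uv$]{A short proof of the FFRT criterion for the hypersurfaces $f+uv$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Alhazmy and Katzman characterized the hypersurfaces $f+uv$ of finite
$F$-representation type in terms of the powers of $f$. We derive their criterion,
over any $F$-finite field, from two short computations with ideals. Neither matrix
factorizations nor Kn\"orrer periodicity is used. The method also recovers their
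formulas for $F$-signatures.
\end{abstract}

\maketitle

\section{Introduction}

Let $B$ be a ring of prime characteristic $p$. Restricting the scalars of a $B$-module
$M$ along the $e$th Frobenius map gives a module $F_*^eM$, in which
$bF_*^em=F_*^e(b^{p^e}m)$. Following Smith and Van den Bergh \cite{SV}, the ring $B$ has
\emph{finite $F$-representation type} (FFRT) if there are finitely generated $B$-modules
$M_1,\dots,M_s$ such that each $F_*^eB$ is a finite direct sum of copies of them.

Take a non-zero non-unit $f$ of $S=K[\![x_1,\dots,x_n]\!]$ and put
$T=S[\![u,v]\!]/(f+uv)$. Alhazmy and Katzman proved that $T$ has FFRT exactly when the
modules $F_*^e(S/f^kS)$, for $e\geq1$ and $1\leq k<p^e$, are all built from finitely many
indecomposable $S/fS$-modules (\cite[Proposition 5.1]{AK}; see also
\cite[Section 5.3]{Al}). Their proof, the only earlier one known to us, presents $F_*^eT$
by a block matrix, reduces this matrix by row and column operations, and then appeals to
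Eisenbud's theory of matrix factorizations \cite{Ei80} and to Kn\"orrer's periodicity
theorem \cite{Kn}. It assumes that $K$ is algebraically closed, that $p>2$, and that $f$
has order at least two.

The proof given here works inside $T$, and has one step for each implication:
\begin{enumerate}
\item[(i)] every $F_*^e(S/f^kS)$ is a direct summand of $F_*^eT/(u,v)F_*^eT$;
\item[(ii)] $F_*^eT$ is, up to a free summand, the direct sum of the first syzygies of the
$T$-modules $F_*^e(S/f^kS)\otimes_ST/uT$.
\end{enumerate}
Both operations respect direct sums, and that is all the criterion requires. We never need
to know that they are in any sense inverse to each other, which is why periodicity can be
dispensed with. The three assumptions above are not needed either.

Section \ref{sec:modules} states the two textbook facts on which the proof relies.
Statements (i) and (ii) are proved in section \ref{sec:presentation}, and the criterion in
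section \ref{sec:FFRT}. Sections \ref{sec:uv} and \ref{sec:z} are a supplement, in which
reduction modulo the new variables gives the $F$-signatures found in \cite{AK}.

Several ideas are borrowed. The $\Z/p^e\Z$-grading behind (ii) is the one used in
\cite[Section 4]{AK}. Passing to a smaller hypersurface by reduction, and to a larger one
by a syzygy, goes back to Kn\"orrer \cite{Kn}, and $N\mapsto N\otimes_ST/uT$ is the local
form of the functor in Orlov's version of periodicity \cite[Section 2]{Or}. The computation
behind (i) is a module version of a length formula of Monsky (\cite[Theorem 2.2]{Mo},
cf.~\cite[Section 2]{ASS}). No result of these papers is used in our proofs.

All rings below are commutative and Noetherian, $e$ is a positive integer, and $q$ stands
for $p^e$.

\section{Direct summands and syzygies}\label{sec:modules}

Modules in this section are finitely generated over a local ring $B$. The first fact is the
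Krull--Remak--Schmidt theorem.

\begin{proposition}[{\cite[Corollary 1.10]{LW}}]\label{KRS}
If $B$ is complete, every module is a finite direct sum of indecomposable modules, and these
are unique up to order and isomorphism.
\end{proposition}

Write $\Omega_B(M)$ for the first syzygy of $M$, that is, the kernel of a surjection onto $M$
from a free module of least possible rank. The second fact is a consequence of the
uniqueness of minimal free resolutions.

\begin{proposition}[{cf.~\cite[Theorem 20.2]{Ei95}}]\label{syz}
The module $\Omega_B(M)$ is well defined up to isomorphism, and
$\Omega_B(M\oplus M')\cong\Omega_B(M)\oplus\Omega_B(M')$. The kernel of any surjection onto
$M$ from a free module of finite rank is isomorphic to $\Omega_B(M)\oplus B^{\oplus a}$ for
some $a\geq0$.
\end{proposition}

\section{The reduction of $F_*^eT$ and its presentation as a syzygy}\label{sec:presentation}

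The following notation stays in force until the end of the paper.

\begin{notation}\label{N}
Let $K$ be a field of characteristic $p>0$ with $[K:K^p]<\infty$, let
$S=K[\![x_1,\dots,x_n]\!]$, and let $f\in S$ be a non-zero non-unit. Put
\[
R=S/fS,\qquad T=S[\![u,v]\!]/(f+uv),
\]
so that $T/(u,v)T=R$. The $S$-module $F_*^eS$ is free of rank $r_e=[K:K^q]q^n$ on the
elements $F_*^e(\lambda x_1^{a_1}\cdots x_n^{a_n})$, where $0\leq a_j<q$ and $\lambda$ runs
through a basis of $K$ over $K^q$. For $k\leq q$ the module $F_*^e(S/f^kS)$ is killed by $f$,
so it is a finitely generated $R$-module.
\end{notation}

\begin{discussion}\label{D}
For $i\geq0$ put $w_i=u^i$ and $w_{-i}=v^i$. Collecting the monomials $u^av^b$ according to
the value of $a-b$ gives $S[\![u,v]\!]=\prod_{i\in\Z}S[\![uv]\!]w_i$. Multiplication by
$f+uv$ preserves each factor, and $S[\![uv]\!]/(f+uv)\cong S$ because $S$ is complete and $f$
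is not a unit. Hence
\begin{equation}\label{normal}
T=\prod_{i\in\Z}Sw_i,
\end{equation}
that is, every element of $T$ is uniquely a series $\sum s_iw_i$ with $s_i\in S$. Such a
series is multiplied by $u$ or $v$ term by term, using $uv=-f$. In particular $u$ is a
non-zerodivisor on $T$.
\end{discussion}

\begin{lemma}\label{down}
There is an isomorphism of $R$-modules
\[
F_*^eT/(u,v)F_*^eT\;\cong\;R^{\oplus r_e}\oplus\bigoplus_{k=1}^{q-1}F_*^e(S/f^kS)^{\oplus2}.
\]
\end{lemma}

\begin{proof}
The left side is $F_*^e\bigl(T/(u^q,v^q)T\bigr)$. In terms of \eqref{normal}, the ideal
$(u^q,v^q)T$ is the product of the submodules $Su^qw_{i-q}+Sv^qw_{i+q}$ of $Sw_i$. If
$|i|\geq q$, one of the two generators is $w_i$. If $|i|<q$, they are $f^{q-|i|}w_i$ and
$f^qw_i$, up to sign and order. So, as $S$-modules,
\[
T/(u^q,v^q)T\cong\bigoplus_{|i|<q}S/f^{q-|i|}S.
\]
Now apply $F_*^e$. The term with $i=0$ becomes $F_*^eS/fF_*^eS\cong R^{\oplus r_e}$.
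\end{proof}

To go in the other direction, we attach to a finitely generated $R$-module $N$ the finitely
generated $T$-module
\[
\Phi(N)=\Omega_T(N\otimes_ST/uT).
\]
By Proposition \ref{syz}, $\Phi$ respects finite direct sums.

\begin{lemma}\label{up}
For some $a\geq0$ there is an isomorphism of $T$-modules
\[
F_*^eT\;\cong\;T^{\oplus a}\oplus\bigoplus_{k=1}^{q-1}\Phi\bigl(F_*^e(S/f^kS)\bigr).
\]
\end{lemma}

\begin{proof}
Grade $T$ by $\Z/q\Z$, with $S$ in degree $0$, $u$ in degree $1$ and $v$ in degree $-1$. The
part of degree $0$ is the subring $A=\prod_iSw_{qi}$, which contains all $q$th powers. For
$0\leq k<q$, the part of degree $-k$ is $Av^k+Au^{q-k}$ by \eqref{normal}, and multiplication
by $u^k$ maps it isomorphically onto the ideal $f^kA+u^qA$ of $A$. Therefore, as $T$-modules,
\begin{equation}\label{ideals}
F_*^eT\cong\bigoplus_{k=0}^{q-1}F_*^e(f^kA+u^qA).
\end{equation}

Consider the $T$-linear map
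\[
\mu\colon F_*^eS\otimes_ST\longrightarrow F_*^eA,\qquad F_*^es\otimes y\longmapsto F_*^e(sy^q).
\]
Since $F_*^eS$ is free of finite rank over $S$, the source is free of finite rank over $T$,
and by \eqref{normal} each of its elements is uniquely a series $\sum F_*^es_i\otimes w_i$.
This series is sent to $F_*^e(\sum s_iw_{qi})$, so $\mu$ is bijective.

Under $\mu$, the $k$th summand in \eqref{ideals} corresponds to the submodule spanned by the
tensors $F_*^e(f^ks)\otimes y$ and $F_*^es\otimes uy$. By right exactness of the tensor
product, this submodule is the kernel of the natural surjection
\[
F_*^eS\otimes_ST\longrightarrow F_*^e(S/f^kS)\otimes_ST/uT.
\]
By Proposition \ref{syz} it is the direct sum of $\Phi(F_*^e(S/f^kS))$ and a free module.
For $k=0$ the target is zero, so the kernel is free.
\end{proof}

\section{Which hypersurfaces $f+uv$ have FFRT?}\label{sec:FFRT}

We can now prove the criterion of Alhazmy and Katzman, under the hypotheses of Notation
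\ref{N} alone.

\begin{theorem}\label{main}
The following are equivalent.
\begin{enumerate}
\item[(a)] The ring $T=S[\![u,v]\!]/(f+uv)$ has FFRT.
\item[(b)] There are indecomposable $R$-modules $N_1,\dots,N_t$ such that, for all $e\geq1$
and $1\leq k<p^e$, the module $F_*^e(S/f^kS)$ is a direct sum of copies of $N_1,\dots,N_t$.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume that every $F_*^eT$ is a finite direct sum of copies of the finitely generated modules
$M_1,\dots,M_s$. Let $N_1,\dots,N_t$ be the indecomposable summands of the $R$-modules
$M_j/(u,v)M_j$. By Lemma \ref{down}, each $F_*^e(S/f^kS)$ with $1\leq k<q$ is a direct
summand of a finite direct sum of copies of the $N_i$. By Proposition \ref{KRS} it is itself
such a sum.

Conversely, assume (b). After discarding the $N_i$ that never occur, we may suppose that all
of them are finitely generated. Since $\Phi$ respects finite direct sums, Lemma \ref{up}
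shows that every $F_*^eT$ is a finite direct sum of copies of $T,\Phi(N_1),\dots,\Phi(N_t)$.
\end{proof}

\section{The $F$-signature of $f+uv$ for a monomial $f$}\label{sec:uv}

For a finitely generated module $M$ over a local ring $B$, let $\sharp(M,B)$ be the largest
rank of a free summand of $M$, or equivalently the largest $a$ for which $M$ maps onto
$B^{\oplus a}$. If $B$ is $F$-finite with residue field $K$, its \emph{$F$-signature}
(\cite{HL}, \cite{Tu}) is
\[
\mathbb{S}(B)=\lim_{e\to\infty}\frac{\sharp(F_*^eB,B)}{[K:K^q]\,q^{\dim B}}.
\]
The following standard lemma lets us count free summands after reduction. It applies to
$M=F_*^eB$ when $B$ is an $F$-finite hypersurface, since $B$ is then Gorenstein and every
regular sequence on $B$ is regular on $F_*^eB$.

\begin{lemma}\label{free}
Let $B$ be a Gorenstein local ring, $J$ an ideal generated by a regular sequence, and $M$ a
maximal Cohen--Macaulay $B$-module. Then $\sharp(M,B)=\sharp(M/JM,B/J)$.
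\end{lemma}

\begin{proof}
The inequality $\leq$ is clear. We have $\Ext^i_B(M,B)=0$ for all $i>0$
\cite[Theorems 3.3.7 and 3.3.10]{BH}. By induction on projective dimension, $\Ext^i_B(M,L)=0$
for all $i>0$ and all finitely generated $L$ of finite projective dimension. The Koszul
complex shows that $J$ is such a module. Hence any surjection $M\to(B/J)^{\oplus a}$ lifts to
a map $M\to B^{\oplus a}$, which is onto by Nakayama's lemma.
\end{proof}

From now on $f=x_1^{d_1}\cdots x_n^{d_n}$ with all $d_j\geq1$, and we put
\[
d=\max_jd_j,\qquad h(t)=\prod_{j=1}^n\max\{0,\,1-d_jt\}.
\]
The next count is the one made in \cite[Lemma 6.1]{AK}; we include its proof.

\begin{lemma}\label{mono}
For $1\leq k<q$, the module $F_*^e(S/f^kS)$ is a direct sum of modules $S/gS$, where $g$ is a
monomial dividing $f$, and
\[
\sharp\bigl(F_*^e(S/f^kS),R\bigr)=r_e\,h(1-k/q).
\]
\end{lemma}

\begin{proof}
A series lies in $f^kS$ exactly when all its monomials do. So the submodule $F_*^e(f^kS)$ of
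$F_*^eS$ splits along the basis of Notation \ref{N}, and the basis element
$F_*^e(\lambda x_1^{a_1}\cdots x_n^{a_n})$ contributes to the quotient the summand
\[
S/x_1^{c_1}\cdots x_n^{c_n}S,\qquad c_j=\lceil(kd_j-a_j)/q\rceil\in\{0,\dots,d_j\}.
\]
This cyclic module is zero or indecomposable. It is isomorphic to $R$ exactly when $c_j=d_j$
for all $j$, that is, when $a_j<q-(q-k)d_j$ for all $j$. There are $r_eh(1-k/q)$ such basis
elements, and Proposition \ref{KRS} finishes the proof.
\end{proof}

Only finitely many monomials divide $f$, so Theorem \ref{main} gives the following.

\begin{corollary}[{cf.~\cite[Corollary 6.2]{AK}}]
If $f$ is a monomial, then $T$ has FFRT.
\end{corollary}

\begin{proposition}[{cf.~\cite[Proposition 7.4]{AK}}]
Let $W_s=\sum_I\prod_{j\in I}(d-d_j)\prod_{j\notin I}d_j$, where $I$ runs through the
$s$-element subsets of $\{1,\dots,n\}$. Then
\[
\mathbb{S}(T)=2\int_0^1h(t)\,\mathrm{d}t=\frac{2}{d^{n+1}}\sum_{s=0}^{n-1}\frac{W_s}{n-s+1}.
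\]
\end{proposition}

\begin{proof}
The ring $T$ has dimension $n+1$. The sequence $u,v$ is regular on it, by Discussion \ref{D}
and because $T/uT=R[\![v]\!]$. Lemmas \ref{free}, \ref{down} and \ref{mono} give
\[
\frac{\sharp(F_*^eT,T)}{q\,r_e}=\frac1q+\frac2q\sum_{k=1}^{q-1}h(1-k/q),
\]
and these Riemann sums tend to $2\int_0^1h(t)\,\mathrm{d}t$. Since $h$ vanishes for
$t\geq1/d$, the substitution $t=(1-y)/d$ turns this limit into
\[
\frac{2}{d^{n+1}}\int_0^1\prod_{j=1}^n(d-d_j+d_jy)\,\mathrm{d}y.
\]
The integrand is $\sum_{s=0}^nW_sy^{n-s}$, and $W_n=0$.
\end{proof}

\section{The $F$-signature of $f+z^2$ for a monomial $f$}\label{sec:z}

Here $f$, $d$ and $h$ are as in section \ref{sec:uv}.

\begin{proposition}[{cf.~\cite[Proposition 8.1]{AK}}]
Let $p>2$ and $B=S[\![z]\!]/(f+z^2)$. Then $\mathbb{S}(B)=2h(1/2)$. Thus
$\mathbb{S}(B)=1/2^{n-1}$ if $d=1$, and $\mathbb{S}(B)=0$ if $d\geq2$.
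\end{proposition}

\begin{proof}
The ring $B$ is free over $S$ on $1$ and $z$, with $z^2=-f$. So $\dim B=n$, the element $z$
is a non-zerodivisor, $B/zB=R$, and $z^qB=f^{(q+1)/2}S\oplus f^{(q-1)/2}Sz$. Hence
\[
F_*^eB/zF_*^eB\cong F_*^e\bigl(S/f^{(q+1)/2}S\bigr)\oplus F_*^e\bigl(S/f^{(q-1)/2}S\bigr).
\]
By Lemmas \ref{free} and \ref{mono},
\[
\frac{\sharp(F_*^eB,B)}{r_e}=h\Bigl(\frac{q-1}{2q}\Bigr)+h\Bigl(\frac{q+1}{2q}\Bigr),
\]
which tends to $2h(1/2)$.
\end{proof}

\end{document}
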